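\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ey}{\hat{\bf y}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Kinetic theory of superradiant light scattering from large Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard multimode theory of condensate superradiance requires far fewer modes than atoms. We derive a closed kinetic theory for a large cloud of fixed optical depth, in which the two numbers are proportional. It is proved to be the exact limit of a master equation containing the full dipole propagator and the motion of the recoiling atoms, and it covers all emission directions through the depletion of the condensate. In this limit the pulses become reproducible while every side mode remains chaotic, and exponential growth above a threshold is replaced by a finite amplification.
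\\[3pt]PACS numbers: 03.75.-b, 42.50.Nn, 42.50.Ct
\end{abstract}
\maketitle

An illuminated Bose-Einstein condensate is a parametric amplifier for pairs of photons and recoiling atoms. In free space nothing selects the modes of this amplifier in advance. Every diffraction-limited beam that crosses the cloud has gain, and all of them draw on the same atoms. The resulting form of Dicke superradiance \cite{Dicke} was first seen in Rayleigh scattering \cite{Inouye}, and later in Raman scattering \cite{Raman}.

Its multimode theory is due to Moore and Meystre \cite{MM}, who placed the recoiling atoms in approximately orthogonal quasi-modes with the rigid envelope of the condensate. They amplified the vacuum fluctuations linearly, and used the outcome to start classical rate equations. The two stages can be joined only if there are far fewer active modes than atoms. Later work included light propagation and local depletion, through Maxwell-Schr\"odinger equations for the end-fire beams with fixed or random seeds \cite{Zobay,Uys}. Spatially resolved quantum theories have been given for the undepleted stage \cite{Buchmann,Sorensen}, and for thin samples by factorizing higher correlations \cite{Bene}. Exact or error-controlled solutions exist when all atoms share a few collective channels \cite{Malz,Holzinger,Carollo}, but the accuracy of phase-space methods for extended samples is not established in general \cite{Review}. To our knowledge, no controlled theory describes depletion in three dimensions when the number of modes is of the order of the atom number.

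This is the regime reached by enlarging a cloud at fixed optical depth, and it is the subject of the present paper. A typical mode then never becomes classical, since it holds a bounded number of atoms even after the condensate is spent. We first show that the many-body equations nevertheless close, with an error $O(N^{-1/2})$, and that the side modes stay chaotic. We then reduce the closed equations to a kinetic theory of light rays and ballistic atoms, Eqs.~(\ref{kin1})--(\ref{flux}). No quasi-modes, seeds or matching times enter, and the dispersive part of the dipole interaction is kept. The theory is finally used to reexamine mode competition and the superradiant threshold.

We consider $N$ atoms of mass $m$ in a far-detuned pump of wavevector $k\ey$, wavelength $\lambda=2\pi/k$ and polarization $\hat{\bf x}$. A single atom scatters photons at the rate $R$. The photon leaves along the unit vector $\bn$ with probability density $w_\bn=3(1-n_x^2)/8\pi$, and the atom recoils with wavevector $\bq_\bn=k(\ey-\bn)$.

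As in Ref.~\cite{MM}, we keep the processes that connect the condensate to the first-order side modes, and treat the two as distinct species. The side modes, however, are now an unrestricted boson field $\hat\psi(\br)$, with $\hat H=\int\hat\psi^\dag h\hat\psi$ and $h=-\hbar\nabla^2/2m$. The condensate field is
\begin{equation}
\hat\Psi_0(\br)=\sum_{\alpha=1}^D\varphi_\alpha(\br)\hat c_\alpha ,
\label{band}
\end{equation}
where the $\varphi_\alpha$ are any bounded orthonormal functions that vanish outside a cube $\Lambda$. We call their span $\mathcal C$, and its projector $\Pi$. The choice $D=1$ is the rigid condensate of Ref.~\cite{MM}, and larger $D$ allows local depletion. Initially all atoms occupy one normalized function $\varphi_0\in\mathcal C$.

Eliminating the light in the Markov approximation \cite{Lehmberg} gives the master equation from which we start,
\begin{align}
\dot\rho={}&-i[\hat H,\rho]-\hat K\rho-\rho\hat K^\dag+\int d\bn\,\hat L_\bn\rho\hat L_\bn^\dag\nonumber\\
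&+\nu\int d^3r\left(\hat\psi\rho\hat\psi^\dag-\tfrac12\{\hat\psi^\dag\hat\psi,\rho\}\right).
\label{master}
\end{align}
With $\hat\sigma=\hat\psi^\dag\hat\Psi_0$, and colons denoting normal order,
\begin{align}
\hat L_\bn={}&\sqrt{Rw_\bn}\int d^3r\,e^{i\bq_\bn\cdot\br}\hat\sigma(\br),\\
\hat K={}&\frac R2\sum_\alpha\hat c^\dag_\alpha\hat c_\alpha+\int d^3r\,d^3r'\,e^{-ik\ey\cdot(\br-\br')}\nonumber\\
&\qquad\times\mathcal G(\br-\br'):\!\hat\sigma^\dag(\br)\hat\sigma(\br')\!:\,,\\
\mathcal G(\br)={}&-\frac{3\pi iR}{k}\left(1+\frac{\partial_x^2}{k^2}\right)\frac{e^{ikr}}{4\pi r}.
\label{green}
\end{align}
Since $2\,\mathrm{Re}\,\mathcal G=R\int d\bn\,w_\bn e^{ik\bn\cdot\br}$, we have $\hat K+\hat K^\dag=\int d\bn\,\hat L^\dag_\bn\hat L_\bn$. The imaginary part of $\mathcal G$ is the principal-value term omitted in Ref.~\cite{MM}. The loss rate $\nu\ge0$ models incoherent rescattering of the pump by the side modes, and may be zero for Raman scattering. Escape from the cloud is contained in $h$.

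We measure lengths in units of the cloud size and take the limit
\begin{equation}
k\to\infty,\qquad \Sigma=N\lambda^2,\ \ v=\hbar k/m,\ \ R,\ \ \nu,\ \ \mathcal C\ \text{ fixed}.
\label{limit}
\end{equation}
The optical depth, which is proportional to $\Sigma$ divided by the cross section of the cloud, is thus fixed but arbitrary. The number of radiating modes grows as $k^2\propto N$, and escape and scattering occur on the same time scale. Below, $C$ denotes constants independent of $k$.

The analysis rests on a standard bound for the free resolvent $\mathcal R_k$, the convolution with $e^{ikr}/4\pi r$ (Ref.~\cite{DZ}, Theorem 3.1). As an operator on $L^2$, for $k\geq1$ and derivatives of order $j\le2$,
\begin{equation}
\|1_\Lambda\,\partial^j\mathcal R_k\,1_\Lambda\|\le Ck^{j-1}.
\label{resolvent}
\end{equation}
Let $\mathcal A=Ne^{ik\ey\cdot\br}\mathcal G^*e^{-ik\ey\cdot\br}$, where $\mathcal G^*$ acts by convolution, and define the one-atom operators
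\begin{align}
A_{\alpha\beta}&=\varphi_\beta\,\mathcal A\,\varphi_\alpha^*,\nonumber\\
B_{\alpha\beta}&=A_{\alpha\beta}+A^\dag_{\beta\alpha}=N\!\int d\bn\,|\chi_{\bn\beta}\rangle\langle\chi_{\bn\alpha}|,
\label{AB}
\end{align}
with $\chi_{\bn\alpha}=\sqrt{Rw_\bn}\,e^{i\bq_\bn\cdot\br}\varphi_\alpha$. Equations (\ref{resolvent}) and (\ref{AB}) bound their operator and trace norms,
\begin{equation}
\|A_{\alpha\beta}\|\le \frac{CN}{k^2}\le C,\qquad \|B_{\alpha\beta}\|_1\le NR .
\label{norms}
\end{equation}
The gain of each mode therefore stays bounded, while the total spontaneous source is extensive. Apart from $\hat H$, all terms of Eq.~(\ref{master}) are bounded for a given $N$, and expressions containing $h$ are understood in the interaction picture.

For a bounded one-atom operator $X$ and a $D\times D$ matrix $Y$, consider the intensive observables
\begin{equation}
\hat F[X]=\frac1N\int\hat\psi^\dag X\hat\psi,\qquad
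\hat S[Y]=\sum_{\alpha\beta}Y_{\alpha\beta}\hat s_{\alpha\beta},
\end{equation}
where $\hat s_{\alpha\beta}=\hat c^\dag_\alpha\hat c_\beta/N$. As there are at most $N$ atoms, $\|\hat F[X]\|\le\|X\|$ and $\|\hat s_{\alpha\beta}\|\le1$. In this notation $\hat K=\sum\hat c^\dag_\alpha(R/2+\hat M)_{\alpha\beta}\hat c_\beta$, with $\hat M_{\alpha\beta}=\hat F[A^\dag_{\beta\alpha}]$. The commutation relations then give, for the Heisenberg generator $\mathcal L^\dag$ of Eq.~(\ref{master}),
\begin{align}
\mathcal L^\dag\hat F[X]={}&\hat F\big[i[h,X]-\nu X\big]+\sum_{\alpha\beta}\hat s_{\alpha\beta}\nonumber\\
&\times\Big(\hat F[XA_{\alpha\beta}+A^\dag_{\beta\alpha}X]+\frac{\Tr\,XB_{\alpha\beta}}{N}\Big),\label{eomF}\\
\mathcal L^\dag\hat S[Y]={}&-R\hat S[Y]-\sum_{\alpha\beta}\hat s_{\alpha\beta}(Y\hat M+\hat M^\dag Y)_{\alpha\beta}.\label{eomS}
\end{align}
The trace in Eq.~(\ref{eomF}) is spontaneous scattering. It is of order one, and must be kept at all times.

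Replacing $\hat s_{\alpha\beta}$ by $u_\alpha^*u_\beta$ and $\hat F[X]$ by $\Tr\,X\gamma$ leads to closed equations for a condensate wavefunction $\varphi^k=\sum u_\alpha\varphi_\alpha$ and a side-mode density matrix $\gamma$,
\begin{align}
\dot\gamma&=-i[h,\gamma]-\nu\gamma+A_u\gamma+\gamma A_u^\dag+B_u/N,\label{hf1}\\
\dot u_\alpha&=-\frac R2u_\alpha-\sum_\beta\Tr(A^\dag_{\beta\alpha}\gamma)\,u_\beta .\label{hf2}
\end{align}
Here $A_u=\sum u_\alpha^*u_\beta A_{\alpha\beta}$, $B_u=A_u+A_u^\dag$, $\varphi^k(0)=\varphi_0$ and $\gamma(0)=0$. These equations preserve $\gamma\ge0$ and imply $d(|u|^2+\Tr\gamma)/dt=-\nu\Tr\gamma$. Their solution therefore exists for all times, with $|u|^2+\Tr\gamma\le1$.

To justify the replacement we follow the variance method used for open Dicke models \cite{Carollo}. The difference is that we control all side-mode observables at once, so that the number of modes never enters. Let $\|\hat O\|_t^2=\Tr[\rho(t)\hat O^\dag\hat O]$, and let $V(t)$ be the supremum of $\|\hat O\|_t$ over the deviations
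\begin{equation}
\hat O=\hat F[X]-\Tr X\gamma\quad\text{and}\quad\hat O=\hat S[Y]-u^\dag Yu ,
\end{equation}
with $X$ and $Y$ Hermitian and of norm at most one. The initial state gives $V(0)^2\le1/N$. For Hermitian $\hat O$,
\begin{align}
\frac{d}{dt}\langle\hat O^2\rangle={}&\big\langle\{\hat O,\partial_t\hat O+\mathcal L^\dag\hat O\}\big\rangle+\int d\bn\,\|[\hat O,\hat L_\bn]\|_t^2\nonumber\\
&+\nu\int d^3r\,\|[\hat O,\hat\psi(\br)]\|_t^2 .
\label{variance}
\end{align}
We let $X$ evolve freely under $h$, which preserves its norm and cancels the commutator in Eq.~(\ref{eomF}). By Eqs.~(\ref{eomF})--(\ref{hf2}), $\partial_t\hat O+\mathcal L^\dag\hat O$ then consists of $-\nu\hat O$ or $-R\hat O$, and $D^2$ terms of the form
\begin{equation}
\hat s_{\alpha\beta}\big(\hat F[Z]-\Tr Z\gamma\big)+(\hat s_{\alpha\beta}-u_\alpha^*u_\beta)\,z .
\label{split}
\end{equation}
The operator $Z$ and the number $z$ are bounded by $C$, because of Eq.~(\ref{norms}). Splitting $Z$ and $\hat s_{\alpha\beta}$ into Hermitian and anti-Hermitian parts bounds the norm $\|\cdot\|_t$ of expression (\ref{split}) by $CV$. The first term in Eq.~(\ref{variance}) is thus at most $CV^2$.

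For a side-mode observable, the second term in Eq.~(\ref{variance}) is the expectation of
\begin{equation}
\frac1N\sum_{\alpha\beta}\hat s_{\alpha\beta}\Big(\hat F[XB_{\alpha\beta}X]+\frac{\Tr\,XB_{\alpha\beta}X}{N}\Big),
\end{equation}
which is at most $C/N$. For a condensate observable one obtains the same expression with $X=1$ and $\hat c$ replaced by $Y\hat c$, and hence the same bound. The third term is at most $\nu/N$. Integrating and taking the supremum gives $V(t)^2\le1/N+C\int_0^t(V^2+1/N)\,dt'$, so that by Gronwall's inequality
\begin{equation}
V(t)\le\sqrt{2/N}\;e^{Ct}.
\label{closure}
\end{equation}

The same estimate determines the statistics of individual modes, which are not intensive quantities. Let $\hat a(e)=\int e^*\hat\psi$, and for normalized functions $e_j$ put
\begin{equation}
\hat O_p=\hat a^\dag(e_1)\cdots\hat a^\dag(e_p)\,\hat a(e_{p+1})\cdots\hat a(e_{2p}).
\end{equation}
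Apart from free motion and the damping $-p\nu\hat O_p$, the operator $\mathcal L^\dag\hat O_p$ is a sum of terms $\hat s_{\alpha\beta}\hat O'$. In each $\hat O'$, either one $e_j$ is replaced by $A^\dag_{\alpha\beta}e_j$ (for an annihilator) or $A^\dag_{\beta\alpha}e_j$ (for a creator), or one pair $\hat a^\dag(e_i)$, $\hat a(e_j)$ is replaced by the number $\langle e_j|B_{\alpha\beta}|e_i\rangle$.

Let $\mu_p=\sup|\langle\hat O_p\rangle|$, with $\mu_0=1$. Since $\hat s_{\alpha\beta}$ commutes with $\hat a$ and has norm at most one, the Schwarz inequality gives $|\langle\hat s_{\alpha\beta}\hat O_p\rangle|\le\mu_p$. Hence $\mu_p\le C_p\int_0^t(\mu_p+\mu_{p-1})\,dt'$, and by induction every $\mu_p$ is bounded uniformly in $k$ on finite time intervals. Normal ordering $\hat O'^\dag\hat O'$ shows that $\|\hat O'\|_t$ is bounded as well. Replacing $\hat s_{\alpha\beta}$ by $u_\alpha^*u_\beta$ therefore changes each term by $O(V)$.

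After this replacement the hierarchy is that of a linear amplifier. It is solved by Wick's theorem, with the contraction $\langle\hat a^\dag(e_i)\hat a(e_j)\rangle=N\langle e_j|\gamma|e_i\rangle$. The largest deviation $\delta_p$ of $\langle\hat O_p\rangle$ from its Wick value obeys $\delta_p\le C_p(t)\int_0^t(\delta_p+\delta_{p-1}+V)\,dt'$, with $\delta_0=0$. It follows that $\delta_p=O(N^{-1/2})$ for every $p$. In particular, for any mode $e$,
\begin{equation}
\langle\hat a^{\dag p}\hat a^p\rangle=p!\,\bar n^p+O(N^{-1/2}),\qquad\bar n=N\langle e|\gamma|e\rangle .
\label{chaotic}
\end{equation}
These are the moments of the distribution $\bar n^j/(1+\bar n)^{j+1}$. {\it The chaotic statistics found in Ref.~\cite{MM} for the linear stage thus persist through the entire nonlinear evolution.}

We now turn to the geometry, and remove the wavelength from Eqs.~(\ref{hf1}) and (\ref{hf2}). By Eq.~(\ref{AB}), the source $B_u/N$ is a sum over directions of rank-one terms. The solution of Eq.~(\ref{hf1}) is therefore exactly
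\begin{equation}
\gamma(t)=\int d\bn\int_0^tds\,\big|e^{i\bq_\bn\cdot\br}f^k_{\bn s}(t)\big\rangle\big\langle e^{i\bq_\bn\cdot\br}f^k_{\bn s}(t)\big| ,
\label{rays}
\end{equation}
where $f^k_{\bn s}$ is the envelope of a matter wave seeded at time $s$ by a photon emitted along $\bn$. No orthogonality between these waves is assumed. With the recoil phase removed, they satisfy
\begin{align}
f^k_{\bn s}(t)={}&U^k_\bn(t-s)\sqrt{Rw_\bn}\,\varphi^k(s)\nonumber\\
&+\int_s^tdt'\,U^k_\bn(t-t')\,[\varphi^kE^k_{\bn s}](t'),
\label{fk}
\end{align}
where $E^k_{\bn s}=P^k_\bn(\varphi^{k*}f^k_{\bn s})$ and
\begin{align}
U^k_\bn(t)&=\exp\Big[t\Big(-\bv_\bn\cdot\nabla+\frac{iv}{2k}\nabla^2-\frac\nu2\Big)\Big],\nonumber\\
P^k_\bn&=N\,1_\Lambda\,e^{ik\bn\cdot\br}\,\mathcal G^*e^{-ik\bn\cdot\br}\,1_\Lambda ,
\end{align}
with $\bv_\bn=v(\ey-\bn)$. Equation (\ref{hf2}) becomes $\dot\varphi^k=-R\varphi^k/2-\Pi\int d\bn\int_0^t ds\,E^{k*}_{\bn s}f^k_{\bn s}$.

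In Fourier space it is clear that $U^k_\bn$ converges strongly to a damped translation. To find the limit of $P^k_\bn$, take a smooth function $e$ with compact support inside $\Lambda$. Let $\bar e(\xi,\mu)$ be the average of $e(\br-\xi\boldsymbol\omega)$ over the unit vectors $\boldsymbol\omega$ with $\bn\cdot\boldsymbol\omega=\mu$. One integration by parts in $\mu$ gives
\begin{align}
&k\,e^{-ik\bn\cdot\br}\mathcal R_k\,e^{ik\bn\cdot\br}e
=\frac k2\int_0^\infty\!\xi\,d\xi\int_{-1}^1\!d\mu\,e^{ik\xi(1-\mu)}\bar e\nonumber\\
&\quad=\frac i2\int_0^\infty\!d\xi\Big[\bar e(\xi,1)-e^{2ik\xi}\bar e(\xi,-1)\nonumber\\
&\qquad\qquad\qquad-\int_{-1}^1\!d\mu\,e^{ik\xi(1-\mu)}\partial_\mu\bar e\Big].
\end{align}
Since $|\partial_\mu\bar e|\le C(1-\mu^2)^{-1/2}$ and the range of $\xi$ is finite, the last two terms are bounded uniformly for $\br\in\Lambda$. They tend to zero by the Riemann-Lebesgue lemma. The polarization factor in Eq.~(\ref{green}) commutes with $\mathcal R_k$, and on $e^{ik\bn\cdot\br}e$ it equals $1-n_x^2$ up to $O(1/k)$. After complex conjugation we thus have, in $L^2(\Lambda)$,
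\begin{equation}
P^k_\bn e\to g_\bn\int_0^\infty d\xi\,e(\br-\xi\bn),\qquad g_\bn=Rw_\bn\Sigma .
\label{Plimit}
\end{equation}
The $P^k_\bn$ are uniformly bounded by Eq.~(\ref{resolvent}), so this extends to all $e\in L^2(\Lambda)$. The integral runs only over points upstream of $\br$. This causality is lost when $\mathrm{Im}\,\mathcal G$ is dropped.

Inserting these limits yields the kinetic equations
\begin{align}
\Big(\partial_t+\bv_\bn\cdot\nabla+\frac\nu2\Big)f_{\bn s}&=\varphi\,E_{\bn s},\label{kin1}\\
\bn\cdot\nabla E_{\bn s}&=g_\bn\,\varphi^*f_{\bn s},\label{kin2}\\
\Big(\partial_t+\frac R2\Big)\varphi&=-\Pi\!\int\! d\bn\!\int_0^t\!ds\,E^*_{\bn s}f_{\bn s}.\label{kin3}
\end{align}
They are to be solved with $\varphi(0)=\varphi_0$, with $f_{\bn s}=\sqrt{Rw_\bn}\,\varphi$ at $t=s$, and with $E_{\bn s}=0$ upstream of the cloud. Up to normalization, $E_{\bn s}^*$ is the envelope of the light scattered along $\bn$. Different directions and seeding times interact only through the condensate.

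Picard iteration of the integral form of these equations gives a unique local solution. It is global, because $\|\varphi\|^2+\int d\bn\int ds\,\|f_{\bn s}\|^2$ does not increase, all norms on $\mathcal C$ are equivalent, and $f_{\bn s}$ obeys a linear equation with bounded coefficients. For the same reasons $\|f_{\bn s}\|$ and $\|f^k_{\bn s}\|$ are bounded on finite time intervals, uniformly in $\bn$, $s$ and $k$. To prove convergence, put
\begin{equation}
d_k(t)=\|\varphi^k-\varphi\|+\int d\bn\int_0^tds\,\|f^k_{\bn s}-f_{\bn s}\| .
\end{equation}
Subtract the two sets of integral equations, letting the differences between $U^k_\bn$, $P^k_\bn$ and their limits act only on the limiting solution. These terms sum to a bounded function $\epsilon_k(t)$, which tends to zero by strong convergence and dominated convergence. The remaining terms are Lipschitz, since $\Pi$ maps $L^1$ boundedly into $\mathcal C$. Hence $d_k\le\epsilon_k+C\int_0^td_k\,dt'$, and $d_k(t)\to0$. In particular, $\gamma$ approaches in trace norm the operator $\gamma_{\rm kin}$ obtained by putting $f_{\bn s}$ in Eq.~(\ref{rays}).

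The photon flux per atom, with a continuous angular weight $\eta(\bn)$, is
\begin{align}
\hat J[\eta]&=\frac1N\int d\bn\,\eta\,\hat L^\dag_\bn\hat L_\bn\nonumber\\
&=\sum_{\alpha\beta}\hat s_{\alpha\beta}\Big(\hat F[B^\eta_{\alpha\beta}]+\frac{\Tr B^\eta_{\alpha\beta}}{N}\Big).
\end{align}
Here $B^\eta_{\alpha\beta}$ is the integral in Eq.~(\ref{AB}) weighted by $\eta$. By the Schwarz inequality it obeys the same bounds as $B_{\alpha\beta}$, up to a factor $\sup|\eta|$. Equations (\ref{split}) and (\ref{closure}) therefore apply to $\hat J$. The contribution of one term of Eq.~(\ref{rays}), with $e=\varphi^*f_{\bn s}$, has the limit
\begin{align}
&NR\int d\bn'\,\eta(\bn')w_{\bn'}\Big|\int d^3r\,e^{ik(\bn'-\bn)\cdot\br}e\Big|^2\nonumber\\
&\qquad\to\eta(\bn)\,g_\bn\int d^2r_\perp\Big|\int d\zeta\,e\Big|^2 ,
\label{farfield}
\end{align}
where $\br=\br_\perp+\zeta\bn$. For smooth $e$ this follows by substituting ${\bf p}=k(\bn'-\bn)$, using the rapid decay of the Fourier transform, and applying Plancherel's theorem in the tangent plane. It extends to all $e\in L^2(\Lambda)$ by Eq.~(\ref{resolvent}). The flux per atom and per solid angle is thus
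\begin{equation}
J_\bn=Rw_\bn\|\varphi\|^2+g_\bn\!\int_0^t\!ds\!\int\! d^2r_\perp\Big|\int\! d\zeta\,\varphi^*f_{\bn s}\Big|^2 .
\label{flux}
\end{equation}

Together with Eq.~(\ref{closure}), this proves our main result. {\it For every $\mathcal C$, every $\varphi_0\in\mathcal C$, every optical depth and every time $t$, the solution of the master equation (\ref{master}) satisfies, in the limit (\ref{limit}),}
\begin{align}
\sup_{\|Y\|\le1}\big\|\hat S[Y]-\langle\varphi|Y|\varphi\rangle\big\|_t&\to0,\nonumber\\
\sup_{\|X\|\le1}\big\|\hat F[X]-\Tr\,X\gamma_{\rm kin}\big\|_t&\to0,\label{main}\\
\Big\|\hat J[\eta]-\int d\bn\,\eta J_\bn\Big\|_t&\to0,\nonumber
\end{align}
{\it where $\varphi$ and $f_{\bn s}$ solve Eqs.~(\ref{kin1})--(\ref{kin3}). The standard deviations of these observables are $O(N^{-1/2})$.} The convergence is in mean square, so the kinetic equations predict the density and momentum images of single runs, and not only their average.

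The resolution of the condensate can afterwards be made arbitrarily fine. Let $\varphi_0$ be continuous with compact support, and set $\Pi=1$ in Eq.~(\ref{kin3}). Integrated along the characteristics, the equations are then locally Lipschitz in the norm $\|\varphi\|_\infty+\sup_{\bn,s}\|f_{\bn s}\|_\infty$. They have a unique continuous solution on a maximal interval $[0,T_*)$, with $T_*>0$, whose support spreads with speed at most $2v$. Fix $T<T_*$, and choose $\Lambda$ to contain this support up to time $T$.

Now let $\Pi_\ell$ be the average over cubic cells of side $\ell$, and start from $\Pi_\ell\varphi_0$, normalized. Since $\Pi_\ell$ is a contraction in the supremum norm, the Lipschitz constants do not depend on $\ell$. The solution with $\Pi=1$ satisfies the projected equations up to the term $(1-\Pi_\ell)\int d\bn\int ds\,E^*_{\bn s}f_{\bn s}$, which vanishes uniformly as $\ell\to0$ by uniform continuity. By Gronwall's inequality, the projected solutions converge to it uniformly on $[0,T]$. Taking $k\to\infty$ and then $\ell\to0$ thus gives fully local depletion, with no remaining cutoff.

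We can now compare with the quasi-mode picture. At short times, Eq.~(\ref{flux}) gives $J_\bn=Rw_\bn[1+(\bar G_\bn-R)t+o(t)]$, with
\begin{equation}
\bar G_\bn=g_\bn\int d^2r_\perp\Big(\int d\zeta\,|\varphi_0|^2\Big)^2 .
\end{equation}
By Eq.~(\ref{farfield}), this is the limit of the collective gain $NG_\bq$ of Ref.~\cite{MM}. That gain is therefore the exact initial slope, and it favors the long axis of the cloud. The outcome of mode competition, however, is no longer random. If $\mathcal C$ and $\varphi_0$ are symmetric under $z\to-z$, uniqueness makes $J_\bn$ symmetric, and by Eq.~(\ref{main}) the two end-fire lobes carry equal fluxes up to fluctuations that vanish in the limit. Randomness survives on the scale of single modes, as the speckle described by Eq.~(\ref{chaotic}).

The growth at later times differs as well. In the quasi-mode picture, atoms escape with some lifetime $T_\bn$, and above a threshold $\bar G_\bn T_\bn\sim1$ a mode grows exponentially until the condensate is depleted. To test this, take any $\bn\ne\pm\ey$, so that $\bn$ and $\bv_\bn$ are not parallel. Enclose the support of $\mathcal C$ in a parallelepiped of volume $\mathcal V$, with edges $L_\bn\bn$, $T_\bn\bv_\bn$, and a third edge normal to both. Let $\varrho$ be a bound on $|\varphi|^2$. The value $\sup\sum_\alpha|\varphi_\alpha|^2$ will do at all times.

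Follow a line parallel to $\bn$ as it moves with velocity $\bv_\bn$. Let $\zeta\in[0,L_\bn]$ be the coordinate along it, and $\theta=t-s$ the age of the wave. Equations (\ref{kin1}) and (\ref{kin2}) imply
\begin{equation}
|f(\zeta,\theta)|\le\sqrt{Rw_\bn\varrho}+g_\bn\varrho\int_0^\theta\!d\theta'\!\int_0^\zeta\!d\zeta'\,|f(\zeta',\theta')| .
\end{equation}
Iteration gives $|f|\le\sqrt{Rw_\bn\varrho}\;I_0(2\sqrt{g_\bn\varrho\,\zeta\theta})$, where $I_j$ are the modified Bessel functions. A line that does not meet the parallelepiped at time $s$ carries no seed, and one that does has left it when $\theta>T_\bn$. The cross section normal to $\bn$ is $\mathcal V/L_\bn$. With $G_\bn=g_\bn\varrho L_\bn$, Eq.~(\ref{flux}) then yields
\begin{align}
J_\bn(t)&\le Rw_\bn\varrho\mathcal V\Big[1+\int_0^{\min(t,T_\bn)}\frac{d\theta}\theta\,I_1^2\big(2\sqrt{G_\bn\theta}\big)\Big]\nonumber\\
&\le Rw_\bn\varrho\mathcal V\,\exp\big(4\sqrt{G_\bn T_\bn}\big).
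\label{bound}
\end{align}
The last step uses the fact that the bracket equals $I_0^2-I_1^2$ at the argument $2\sqrt{G_\bn\min(t,T_\bn)}$.

The exponent in Eq.~(\ref{bound}) is attained. For a uniform condensate filling the parallelepiped, with $D=1$, $\nu=0$ and $R\to0$ at fixed $g_\bn$, depletion is negligible and $\varrho\mathcal V=1$. The first line then becomes an equality once the factor $1-\theta/T_\bn$, the fraction of the cross section still occupied by a wave of age $\theta$, is inserted in the integral. Such Bessel gain is familiar from linear convective amplifiers \cite{Kroll,Raymer}, but here the bound holds for the nonlinear limit of the many-body dynamics. {\it Away from the pump axis, the enhancement over spontaneous scattering is bounded for all times, however large the gain, so there is no threshold for unlimited growth.} An enhancement by a factor $Q\ge\varrho\mathcal V$ requires $G_\bn T_\bn\ge[\ln(Q/\varrho\mathcal V)]^2/16$.

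In conclusion, superradiant scattering from a large condensate obeys a deterministic kinetic theory, in which the same equations describe spontaneous scattering, the competition between directions, and depletion. The proof applies to the master equation (\ref{master}). Like Ref.~\cite{MM}, that equation omits collisions and collective scattering into higher-order and backward side modes. It also restricts the condensate to the long-wavelength band (\ref{band}). We have shown that the predictions become independent of this band for $t<T_*$, but we have not derived the restriction itself, nor proved that $T_*$ is infinite when $v\neq0$.

Finally, the limit is taken at fixed time and optical depth, and we have given no rate for the passage from Eqs.~(\ref{hf1}) and (\ref{hf2}) to rays. The results do not cover an optical depth that diverges at fixed cloud size. There a few modes become macroscopically occupied, and the large run-to-run variations predicted in Ref.~\cite{MM} are expected to return. Enlarging a cloud at fixed optical depth should reveal the crossover, as a suppression of the pulse fluctuations while the speckle contrast stays unchanged.

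\end{document}
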